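\documentclass[11pt,oneside,reqno]{article}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[margin=1in]{geometry}
\usepackage[hidelinks]{hyperref}
\numberwithin{equation}{section}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{conjecture}[theorem]{Conjecture}
\newtheorem{problem}[theorem]{Problem}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\IE}{\mathbb{E}}
\newcommand{\IP}{\mathbb{P}}
\newcommand{\eps}{\varepsilon}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\wh}{\widehat}

\begin{document}

\title{\bf\large SHOTGUN ASSEMBLY FROM RANDOM SUBGRAPHS:\\ IDENTIFIABLE BUT HARD}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Mossel and Ross asked whether a graph shotgun problem can be identifiable and yet computationally hard. We show that it can, assuming the planted clique conjecture. The problem is to assemble a uniformly random graph on $n$ vertices from reads, which are unlabeled induced subgraphs on random sets of $k$ vertices. Polynomially many reads identify the graph if $k\ge(2+\eps)\log_2n$, and do not if $k\le(2-\eps)\log_2n$. For $\log^2n\ll k\ll n$ the number of reads needed is $(2+o(1))n^2\log n/k^2$. In contrast, for $k=O(\log n)$ the planted clique conjecture implies that no polynomial time algorithm recovers even the degree sequence, from any polynomial number of reads. Two known variants of the conjecture extend this to $k\le n^{1/2-\eps}$ and $k\le n^{1-\eps}$.
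\end{abstract}

\section{Introduction}

In a shotgun assembly problem a large random structure has to be recovered from small pieces whose locations have been lost. One can ask whether the pieces determine the structure, and whether the structure can be found in reasonable time. Since the paper of Mossel and Ross \cite{MR} the first question has been answered for many models. The second is the subject of their final open problem: they observe that assembly is a planted constraint satisfaction problem, and ask whether any graph shotgun problem has a regime that is identifiable but computationally hard.

In this paper we exhibit such a regime by a reduction from planted clique. The hidden structure is a uniformly random graph, and the pieces are induced subgraphs on random sets of vertices. There are several reasons to look at this model.
\begin{itemize}
\item Neural networks: one of the motivating examples in \cite{MR} is the recovery of a network from experiments that each observe a small subnetwork \cite{Soudry}. Ours is the simplest version of this in which the observed vertices are anonymous.
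\item Graph trace reconstruction: McGregor and Sengupta \cite{MS22,MS24} study the same problem as the graph analog of recovering a string from random subsequences. Their results need pieces with more than $\sqrt n$ vertices, their algorithm in \cite{MS24} is far from polynomial, and they ask about the time complexity.
\item Assembly without overlaps: the usual method is to find two pieces that visibly overlap and to glue them. Among polynomially many random pieces of size at most $n^{1/2-\eps}$, no two are likely to share more than a bounded number of vertices. We show that the graph is determined nonetheless.
\end{itemize}
A positive answer to the question of Mossel and Ross has to rest on some assumption, since a proposed assembly can be checked in polynomial time. We also stress that our pieces are random subgraphs and not balls in the graph metric. Our reduction does not apply to balls; see Section~\ref{secopen}.

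\subsection{Setup, assumptions, main results}

Write $[n]=\{1,\dots,n\}$ and $(n)_k=n(n-1)\cdots(n-k+1)$. Logarithms are natural unless a base is shown, and ``with high probability'' means with probability tending to one as $n\to\infty$. A graph $G$ on $[n]$ is an array of signs, with $G_{uv}=1$ for an edge and $G_{uv}=-1$ for a non-edge. For an injection $\phi:[k]\to[n]$, let $G[\phi]$ be the graph on $[k]$ with $G[\phi]_{ij}=G_{\phi(i)\phi(j)}$. A graph $R$ on $[k]$ \emph{appears} in $G$ if $R=G[\phi]$ for some $\phi$.

Let $G$ be a uniformly random graph on $[n]$, and let $2\le k=k(n)\le n$. A \emph{read} is $G[\phi]$ for a uniformly random injection $\phi$, which is not revealed. We are given $m$ reads, independent given $G$. In the language of \cite{MR}, we sample with replacement from the collection of all $k$-vertex induced subgraphs. Equivalently, we join $m$ auxiliary vertices to random $k$-sets and see their $1$-neighborhoods.
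\begin{itemize}
\item[Q1.] (Identifiability) Say that the reads \emph{identify} $G$ if every graph on $[n]$ in which they all appear is isomorphic to $G$. For which $k$ and $m$ does this happen with high probability?
\item[Q2.] (Complexity) When it does, can a graph isomorphic to $G$ be found in time polynomial in $n$?
\end{itemize}

\noindent{\bf Identifiability.} Our first result is unconditional.

\begin{theorem}\label{thmid}
Fix $0<\eps<1$.
\begin{itemize}
\item[$(i)$] If $k\le(2-\eps)\log_2n$ and $m=n^{O(1)}$, then every procedure outputs a graph isomorphic to $G$ with probability $n^{-\omega(1)}$.
\item[$(ii)$] If $k\ge(2+\eps)\log_2n$ and $m\ge2n^4$, then the reads identify $G$ with high probability.
\item[$(iii)$] Suppose that $k/\log^2n\to\infty$ and $k/n\to0$, and put $m_*=2n^2\log n/k^2$. If $m\ge(1+\eps)m_*$, then the reads identify $G$ with high probability. If $m\le(1-\eps)m_*$, then every procedure outputs a graph isomorphic to $G$ with probability tending to zero.
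\end{itemize}
\end{theorem}

Here $m_*$ is, asymptotically, the number of reads needed to cover every pair of vertices. So in $(iii)$ the loss of the vertex names costs nothing to first order.

\smallskip
\noindent{\bf Hardness.} Algorithms are randomized, and may draw uniform integers from any given range. Call a sequence of pairs of distributions \emph{hard} if, for every polynomial time algorithm, the difference of its acceptance probabilities under the two distributions tends to zero. The first distribution in a pair is the \emph{null} and the second is the \emph{planted} one. In the following conjectures $K=\lfloor N^\beta\rfloor$ and $N\to\infty$.

\begin{conjecture}[Planted clique \cite{Jerrum,Kucera,AKS}]\label{conjPC}
For each $0<\beta<1/2$ the following pair is hard: a uniformly random graph on $[N]$, and such a graph with a clique added on a uniformly random set of $K$ vertices.
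\end{conjecture}

\begin{conjecture}[Partite planted clique \cite{BB}]\label{conjKPC}
The same holds if the vertex set consists of $K$ known parts of size $\lfloor N/K\rfloor$, and the clique has one uniformly random vertex in each part.
\end{conjecture}

Let $Q_{n,k}$ be the law of a pair $(G,H)$ of independent uniformly random graphs on $[n]$ and $[k]$. Let $P_{n,k}$ be the law of $(G,H)$ when $G$ is uniformly random and $H$ is a read of $G$.

\begin{conjecture}[Planted random subgraph \cite{ABIKN,BJRZ}]\label{conjPS}
For each $0<\beta<1$ the pair $Q_{N,K}$, $P_{N,K}$ is hard.
\end{conjecture}

From now on $k(n)$ is computable in time polynomial in $n$ whenever algorithms are discussed.

\begin{theorem}\label{thmhard}
Fix $C,\eps>0$ and assume one of the following.
\begin{itemize}
\item[$(A)$] Conjecture~\ref{conjPC} holds and $k\le C\log n$.
\item[$(B)$] Conjecture~\ref{conjKPC} holds and $k\le n^{1/2-\eps}$.
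\item[$(C)$] Conjecture~\ref{conjPS} holds and $k\le n^{1-\eps}$.
\end{itemize}
Then every polynomial time algorithm, given any polynomial number of reads, outputs the sorted degree sequence of $G$ with probability $n^{-\omega(1)}$. In particular, it assembles $G$ with probability $n^{-\omega(1)}$.
\end{theorem}

Theorems~\ref{thmid} and~\ref{thmhard} together give the identifiable but hard regime. For example, $2n^4$ reads of size $\lceil3\log_2n\rceil$ identify $G$, and assembling them is impossible in polynomial time unless the planted clique conjecture fails.

The degree sequence plays no special role. We deduce Theorem~\ref{thmhard} from a description of everything that an efficient algorithm can learn. Let $\tau_d(G)$ be the list of the numbers of induced copies in $G$ of all graphs on $d$ vertices. For fixed $d$ this list has only $O(\log n)$ bits. In Section~\ref{secsim} we give a polynomial time procedure that sees only $\tau_d(G)$ and outputs a random graph on $[k]$, which we call a \emph{simulated read of order $d$}.

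\begin{theorem}\label{thmsim}
Assume $(A)$, $(B)$ or $(C)$. For every integer $a\ge1$ there is a $d$ with the following property. Let $m=n^a$, let $R_1,\dots,R_m$ be reads of $G$, and let $\tilde R_1,\dots,\tilde R_m$ be simulated reads of order $d$, independent given $G$. Then for every polynomial time test $\cD$ and all large $n$,
\begin{equation}\label{eqadv}
\big|\IP\big(\cD(G,R_1,\dots,R_m)\text{ accepts}\big)-\IP\big(\cD(G,\tilde R_1,\dots,\tilde R_m)\text{ accepts}\big)\big|<n^{-a}.
\end{equation}
\end{theorem}

Note that the test is given $G$ itself. Conversely, for fixed $d\le k$, Hoeffding's inequality shows that $\tau_d(G)$ can be computed with high probability from $n^{2d+1}$ reads. So to an efficient algorithm, polynomially many reads are worth exactly the counts of subgraphs of bounded size.

\subsection{Earlier work}

Thresholds for identifiability are known for uniformly labeled lattices \cite{DL} and for sparse Erd\H{o}s--R\'enyi graphs \cite{DJM}. For denser graphs and a fixed radius they are known up to constant or polylogarithmic factors \cite{GM,HT,JKRS,Chen}, and for the random jigsaw puzzle up to a constant factor \cite{BBN,Martinsson}. Jigsaw puzzles are NP-complete in the worst case \cite{DD}, but this says nothing about random ones. We know of no earlier reduction from a standard assumption to a random shotgun model.

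The closest work on our model is that of McGregor and Sengupta \cite{MS22,MS24}. They keep each vertex independently with probability $k/n$. They show that $O(n^2\log n/k^2)$ reads suffice when $k$ exceeds $\sqrt n$ by a suitable polylogarithmic factor, and they also allow noise. Their proof aligns pairs of reads. In the noiseless case, Theorem~\ref{thmid}$(iii)$ lowers this size to $\log^2n$ and finds the constant. Recovery of the degree sequence from such reads is studied in \cite{GGY}.

Several ideas in the proofs come from elsewhere. The anchors of Section~\ref{secanchor} are those of Farhadian \cite{Far}, who used the complete list of subgraphs on $3\log_2n$ vertices. Section~\ref{seccoupon} tracks the images of pairs of vertices, as Huang and Tikhomirov \cite{HT} do, and counts constraints by connected components, as Martinsson \cite{Martinsson} does. The connection between planted cliques and planted random subgraphs goes back to \cite{ABIKN}.

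The main difficulty in Theorem~\ref{thmsim} is the following. Replacing the reads one at a time turns an assembler into a test for a single read, but its advantage is only about $1/m$. This contradicts nothing, because comparing the edge counts of $G$ and $H$ already does better. We therefore need to amplify the part of the advantage that small subgraph counts do not explain. For this we adapt the embedding and shrinking reductions of Hirahara and Shimizu \cite{HS}, and the method of Nagda and Raghavendra \cite{NR}, who subtract the low degree part of a planted clique test and then apply hypercontractivity. Apart from standard inequalities, everything we use is proved below.

\section{Identifiability and sampling results}

\subsection{Anchors}\label{secanchor}

We prove Theorem~\ref{thmid}$(ii)$. By discarding vertices of the reads we may assume that $k=\lceil(2+\eps)\log_2n\rceil$. Put $j=k-2$. Call an injection $\sigma:[j]\to[n]$ an \emph{anchor} if no other injection $\sigma'$ has $G[\sigma']=G[\sigma]$, and the vectors $(G_{u\sigma(1)},\dots,G_{u\sigma(j)})$ are distinct for the $n-j$ vertices $u$ outside the image of $\sigma$.

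\begin{lemma}\label{lemanchor}
With high probability, at least $5/6$ of all injections $[j]\to[n]$ are anchors.
\end{lemma}

\begin{proof}
By symmetry and Markov's inequality, it is enough to show that the inclusion map $\sigma$ is an anchor with high probability. The second condition fails with probability at most $n^22^{-j}\to0$.

For the first, suppose that $\sigma'$ sends $s$ points outside $[j]$ and moves $t$ other points. There are at most $(jn)^sj^{2t}$ such maps. The event $G[\sigma']=G[\sigma]$ consists of the equations $G_e=G_{\sigma'(e)}$ for the pairs $e\subset[j]$.

There are $s(j-1)/2+s(j-s)/2$ pairs that contain one of the $s$ points. They are sent to distinct pairs not contained in $[j]$. So, given the entries of $G$ inside $[j]$, their equations hold independently with probability $1/2$ each. Among the remaining pairs, at least $t(j-s-2)/2$ are moved. Their equations involve only entries inside $[j]$, and link these entries into paths and into cycles of length at least two. Hence at least half of these equations are independent. Since $t\le j-s$, we have $s(j-s)/2+t(j-s-2)/4\ge t(j-2)/4$. So the first condition fails with probability at most
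\[
\sum_{s+t\ge1}\big(jn2^{-(j-1)/2}\big)^s\big(j^22^{-(j-2)/4}\big)^t\to0.\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thmid}$(ii)$]
Fix $G$ as in the lemma, and a graph $G'$ on $[n]$ that is not isomorphic to $G$. Call an anchor $\sigma$ \emph{complete} if $G[\phi]$ appears in $G'$ for every injection $\phi:[k]\to[n]$ that extends $\sigma$.

Suppose that $\sigma$ is complete and that only one injection $\sigma'$ has $G'[\sigma']=G[\sigma]$. Each of the $n-j$ distinct adjacency vectors to $\sigma$ in $G$ is then the adjacency vector to $\sigma'$ of some vertex of $G'$ outside $\sigma'$. This defines a bijection $u\mapsto u'$ between the outside vertices. The extension of $\sigma$ by $(u,v)$ can appear in $G'$ only as the extension of $\sigma'$ by $(u',v')$. Hence $G'_{u'v'}=G_{uv}$, and $G'$ is isomorphic to $G$, a contradiction.

So every complete anchor $\sigma$ has at least two such injections $\sigma'$. Distinct anchors give distinct graphs $G[\sigma]$, so at most half of all injections are complete anchors. At least a third are therefore incomplete anchors, and a read fails to appear in $G'$ with probability at least $1/(3n^2)$. A union bound over $G'$ shows that the reads fail to identify $G$ with probability at most $2^{n^2/2}e^{-m/(3n^2)}\to0$.
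\end{proof}

\subsection{The coupon collector threshold}\label{seccoupon}

We prove Theorem~\ref{thmid}$(iii)$, starting with the easier half.

\begin{proposition}
If $k/n\to0$ and $m\le(1-\eps)m_*$, then every procedure outputs a graph isomorphic to $G$ with probability tending to zero.
\end{proposition}

\begin{proof}
Let $X$ be the number of pairs of vertices covered by no read. One read covers a given pair with probability $p=(k)_2/(n)_2\le k^2/n^2$, so $\IE X=\binom n2(1-p)^m\ge n^{2\eps-o(1)}$. One read covers two disjoint pairs with probability at most $p^2$, and two distinct intersecting pairs with probability at most $pk/n$. Two pairs are thus both uncovered with probability at most $(1-p)^{2m}$ in the first case, and at most $(1-p)^{2m}e^{2mpk/n}=(1-p)^{2m}n^{o(1)}$ in the second. Hence
\[
\operatorname{Var}X\le\IE X+n^{-1+o(1)}(\IE X)^2,
\]
and $X\to\infty$ in probability. Given the injections and the covered entries of $G$, the number of edges of $G$ is a shifted $\mathrm{Bi}(X,1/2)$ variable. It is guessed correctly with probability $O((X+1)^{-1/2})$.
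\end{proof}

For the other half, assume that $k/\log^2n\to\infty$, that $k/n\to0$, and that $m=\lceil(1+\eps)m_*\rceil$. Put $\rho=(1-\eta)k/n$, where the constant $\eta>0$ is so small that, for large $n$,
\[
(2+\eps)\log n\le m\rho^2\le5\log n.
\]
Keep only the first $B_r$ vertices of the $r$th read, where the $B_r$ are independent $\mathrm{Bi}(n,\rho)$ variables. With high probability all $B_r\le k$. So we may assume that the reads are the subgraphs induced on sets $S_1,\dots,S_m$, each containing every vertex independently with probability $\rho$. Note that $m\le n^2$, and that
\[
\Lambda:=\rho n/\log n\quad\text{satisfies}\quad\Lambda/\log n\to\infty.
\]

Let $I_u=\{r:u\in S_r\}$. Consider a map $c:I_u\to[n]$ together with a most frequent value $x$ of $c$. Call a vertex $v\ne u$ \emph{mixed} if, on $I_u\cap I_v$, the map $c$ takes at least three values, or takes the value $x$ and one other value.

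\begin{lemma}\label{lemmixed}
With high probability both of the following hold.
\begin{itemize}
\item[$(a)$] Every pair of vertices lies in some $S_r$.
\item[$(b)$] For all $u$, $c$ and $x$ as above, if $c(r)\neq x$ for exactly $w$ indices $r$, then at least $w\Lambda/200$ vertices are mixed.
\end{itemize}
\end{lemma}

\begin{proof}
Statement $(a)$ fails with probability at most $n^2(1-\rho^2)^m\le n^{-\eps}$. Since $\rho\to0$, the Chernoff bound shows that with high probability $\log n\le\rho|I_u|\le10\log n$ for all $u$. Fix $u$ and condition on such a set $I_u$, of size $t$ say. The sets $I_u\cap I_v$, $v\ne u$, are independent $\rho$-random subsets of $I_u$. Each of them meets a given set of size at least $t/6$ with probability at least $1/2$.

Fix $c$ and $x$ with $w\ge1$. If $|c^{-1}(x)|\ge t/6$, then $v$ is mixed with probability at least $(1-e^{-\rho w})/2\ge\min(\rho w,1)/4$. Otherwise all fibers of $c$ are smaller than $t/6$. They can then be collected into three groups of total size at least $t/6$ each, and $v$ is mixed with probability at least $1/8$. As $\rho w\le10\log n$, in both cases the probability is at least $\rho w/(80\log n)$.

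The number of mixed vertices is therefore binomial with mean at least $w\Lambda/81$. It is less than $w\Lambda/200$ with probability at most $e^{-w\Lambda/648}$. There are at most $n(mn)^w\le n^{4w}$ choices of $(c,x)$ with a given $w$. Summing over these, over $w\geq1$ and over $u$ proves $(b)$.
\end{proof}

\begin{proposition}
Under the assumptions above, the reads identify $G$ with high probability.
\end{proposition}

\begin{proof}
Fix sets $S_r$ that satisfy Lemma~\ref{lemmixed}; only $G$ is now random. A \emph{placement} is a family $g$ of injections $g_r:S_r\to[n]$. It is \emph{consistent} if there is a graph $G'$ on $[n]$ with $G'_{g_r(u)g_r(v)}=G_{uv}$ for all $r$ and all distinct $u,v\in S_r$. Every graph in which all the reads appear arises in this way.

For each $u$ choose a most frequent value $\pi(u)$ of $r\mapsto g_r(u)$. Let $w_u$ be the number of $r\in I_u$ with $g_r(u)\ne\pi(u)$, and let $w=\sum_uw_u$. If $w=0$, then $(a)$ shows that $\pi$ is injective and is an isomorphism from $G$ to $G'$. So it is enough to rule out consistent placements with $w\ge1$.

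\smallskip
\noindent\emph{Many pairs are split.} Call a pair $\{u,v\}$ \emph{split} if the set $\{g_r(u),g_r(v)\}$ is not the same for all $r\in I_u\cap I_v$. Apply $(b)$ with $c(r)=g_r(u)$ and $x=\pi(u)$. If $v$ is mixed and $\{u,v\}$ is not split, then $c$ takes exactly two values on $I_u\cap I_v$, one of them $x$. Some $r$ then has $g_r(u)\ne x$ and $g_r(v)=x$. Since $g_r$ is injective, this happens for at most $w_u$ vertices $v$. Thus $u$ lies in at least $w_u(\Lambda/200-1)$ split pairs. For large $n$, the number $s$ of split pairs is therefore at least $w\Lambda/500$.

\smallskip
\noindent\emph{Split pairs force equations.} Put $M=\binom n2$. Form a bipartite graph whose left vertices are all $M$ pairs, joining $\{u,v\}$ to the right vertex $\{g_r(u),g_r(v)\}$ for each $r\in I_u\cap I_v$. Discard unused right vertices; by $(a)$ no left vertex is isolated. The placement is consistent exactly when $G$ is constant on the left side of each component. If there are $\kappa$ components, this has probability $2^{-(M-\kappa)}$.

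Let $\kappa'$ be the number of components with at least two right vertices. There are at most $M$ right vertices, so $\kappa+\kappa'\le M$. Each of the other $\kappa-\kappa'$ components contains a left vertex that is not split, so
\[
s\le M-(\kappa-\kappa')\le2(M-\kappa).
\]
Hence $g$ is consistent with probability at most $2^{-w\Lambda/1000}$.

\smallskip
\noindent\emph{There are few placements.} Consistency is unchanged if all $g_r$ are composed with one permutation of $[n]$, so we count up to such permutations. There are at most $(mn)^w$ choices for the set of $(r,u)$ with $g_r(u)\ne\pi(u)$. By $(a)$, the vertices with $w_u=0$ have distinct values of $\pi$. So the partition of $[n]$ into fibers of $\pi$ is specified by naming a representative of the fiber of each of the at most $w$ other vertices. This gives at most $n^w$ choices, and fixes $\pi$ up to a permutation. Finally there are at most $n^w$ choices for the exceptional values $g_r(u)$. The probability that some placement with $w\ge1$ is consistent is thus at most
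\[
\sum_{w\ge1}n^{5w}2^{-w\Lambda/1000}\to0.\qedhere
\]
\end{proof}

\section{Simulated reads}\label{secsim}

\subsection{Fourier expansions}

For a set $S$ of pairs of vertices, put $\chi_S(G)=\prod_{e\in S}G_e$. Let $V(S)$ be the union of the pairs in $S$, and let $v(S)=|V(S)|$. The $\chi_S$ are an orthonormal basis for functions of a uniformly random graph. For $h=\sum_S\wh h(S)\chi_S$, write
\[
h^{\le d}=\sum_{v(S)\le d}\wh h(S)\chi_S,\qquad h^{>d}=h-h^{\le d}.
\]
For a function of a pair $(G,H)$, these operations act on $G$ with $H$ held fixed. We use the same notation when some entries of the graph are frozen and $S$ ranges over sets of the remaining pairs.

We need the hypercontractive inequality \cite[Chapter~9]{OD}: if $p$ is a polynomial of degree at most $\ell$ in independent uniform signs and $t\ge2$, then
\begin{equation}\label{eqhyp}
\|p\|_t\le(t-1)^{\ell/2}\|p\|_2.
\end{equation}
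Note that $h^{\le d}$ has degree at most $d^2$.

\begin{lemma}\label{lemanti}
If $\IE Z\ge\mu>0$ and $\|Z^{>D}\|_2^2\le\eta\mu^2$, then $\IP(|Z|\ge\mu/4)\ge\frac12\,9^{-D^2}-16\eta$.
\end{lemma}

\begin{proof}
Let $p=Z^{\le D}$. Then $\|p\|_2\ge\IE p\ge\mu$, and $\IE p^4\le9^{D^2}(\IE p^2)^2$ by \eqref{eqhyp}. The Paley--Zygmund inequality for $p^2$ gives $\IP(|p|\ge\mu/2)\ge\frac9{16}9^{-D^2}$. By Markov's inequality, $\IP(|Z^{>D}|\ge\mu/4)\le16\eta$.
\end{proof}

\begin{lemma}\label{lemrestrict}
Let $I\subset[N]\subset[n]$. Let $h$ be a function of a graph on $[n]$, with $|h|\le1$, that is invariant under the permutations of $[n]$ fixing every point of $I$. Then
\[
\sum_{S:\ V(S)\subset[N],\ |V(S)\setminus I|\ge t}\wh h(S)^2\le(N/n)^t.
\]
\end{lemma}

\begin{proof}
The coefficients $\wh h(S)$ are constant on the orbits of these permutations. In an orbit with $|V(S)\setminus I|=t'\geq t$, the fraction of sets with $V(S)\subset[N]$ is $(N-|I|)_{t'}/(n-|I|)_{t'}\le(N/n)^{t}$. Now use $\sum_S\wh h(S)^2\le1$.
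\end{proof}

\subsection{The simulator}

Write $P=P_{n,k}$ and $Q=Q_{n,k}$. The density of $P$ with respect to $Q$ is
\[
L(G,H)=\IE_\phi\prod_{i<j}\big(1+H_{ij}G_{\phi(i)\phi(j)}\big)=\sum_Fc_F(G)\chi_F(H),\qquad c_F(G)=\IE_\phi\,\chi_{\phi(F)}(G),
\]
where $F$ ranges over sets of pairs in $[k]$. Thus $L^{\le d}$ is the sum of the terms with $v(F)\le d$, and it depends on $G$ only through $\tau_d(G)$. For independent injections $\phi,\phi'$ we have $\IE c_F^2=\IP(\phi(F)=\phi'(F))\le1/\binom n{v(F)}$. At most $\binom kv2^{\binom v2}$ sets $F$ have $v(F)=v$, so
\begin{equation}\label{eqlevel}
\IE_Q\Big(\sum_{v(F)=v}c_F(G)\chi_F(H)\Big)^2\le2^{\binom v2}\Big(\frac kn\Big)^v.
\end{equation}

Put $Y=L^{\le d}-1$ and $Y^*=Y\,\mathbf 1\{|Y|\le1/2\}$. A \emph{simulated read of order $d$} is generated as follows. Draw a uniformly random graph $H$ on $[k]$, and output it with probability $(1+Y^*(G,H))/2$. Otherwise try again. After $n$ failures, output a fresh uniformly random graph. For fixed $d$ this takes polynomial time, as does the computation of $\tau_d(G)$ from $G$. Let $q(G,\cdot)$ be the density of the output with respect to the uniform distribution.

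\begin{lemma}\label{lemq}
If $d$ and $\gamma>0$ are fixed and $k\le n^{1-\gamma}$, then $\IE_Q|q-L^{\le d}|=n^{-\omega(1)}$.
\end{lemma}

\begin{proof}
The function $Y$ is a polynomial of degree at most $d^2$ in the entries of $G$ and $H$, and $\|Y\|_2=O(n^{-\gamma})$ by \eqref{eqlevel}. So \eqref{eqhyp} gives, for every fixed $t\geq2$,
\[
\IE_Q|Y-Y^*|\le2^{t-1}\,\IE_Q|Y|^t=O(n^{-\gamma t}).
\]
Each attempt succeeds with probability at least $1/4$. Hence, for every $G$, the density $q$ is within $2(3/4)^n$ in $L^1$ of $q_0=(1+Y^*)/(1+\IE_HY^*)$. Since $\IE_HY=0$,
\[
\IE_H|q_0-(1+Y^*)|=|\IE_HY^*|\le\IE_H|Y-Y^*|.
\]
Therefore $\IE_Q|q-(1+Y)|\le2(3/4)^n+2\,\IE_Q|Y-Y^*|$.
\end{proof}

\subsection{Simulated reads do not reveal the degrees}

\begin{lemma}\label{lemdeg}
Fix $d$. Any procedure that sees only $\tau_d(G)$ outputs the sorted degree sequence of $G$ with probability $n^{-\omega(1)}$.
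\end{lemma}

\begin{proof}
The list $\tau_d(G)$ takes $n^{O(1)}$ values. So it is enough to show that every sorted degree sequence has probability $n^{-\omega(1)}$, uniformly.

Fix a matching $\mathcal M$ of $\lfloor n/2\rfloor$ pairs, and let $D_u$ be the degree of $u$ in $G$ without counting pairs in $\mathcal M$. Let $U$ contain one endpoint of each pair in $\mathcal M$, and put $t=\lceil\log^2n\rceil$. Given the entries inside $U$, the $D_u$ with $u\in U$ are independent shifted binomials, each with largest atom $O(n^{-1/2})$. They take fewer than $t$ distinct values with probability at most $n^t\,O(t/\sqrt n)^{\lfloor n/2\rfloor}=n^{-\omega(1)}$.

Condition on all entries outside $\mathcal M$, and suppose that at least $t$ values occur. The sorted degree sequence determines the vector whose $i$th coordinate is the number of vertices of degree greater than $i$. Making $uv\in\mathcal M$ an edge adds $e_{D_u}+e_{D_v}$ to this vector, where the $e_i$ are the unit vectors. These increments each have at most two nonzero coordinates, and together they involve at least $t$ coordinates. So at least $t/2$ of them are linearly independent, and the vector takes any given value with probability at most $2^{-t/2}$.
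\end{proof}

\begin{proof}[Proof of Theorem~\ref{thmid}$(i)$]
If $k\le(2-\eps)\log_2n$, then \eqref{eqlevel} gives, for fixed $d\geq1$ and large $n$,
\[
\IE_Q(L^{>d})^2\le\sum_{v>d}\big(kn^{-\eps/2}\big)^v\le n^{-\eps d/3}.
\]
By Lemma~\ref{lemq}, we can couple $m$ reads with $m$ simulated reads of order $d$ so that they agree except with probability $m(n^{-\eps d/6}+n^{-\omega(1)})$. Now apply Lemma~\ref{lemdeg}, and note that $d$ is arbitrary.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thmhard}, given Theorem~\ref{thmsim}]
Take any integer $a$ such that the algorithm uses at most $n^a$ reads, and take $d$ from Theorem~\ref{thmsim}. Let $\cD$ run the algorithm on the reads, and accept if the output is the sorted degree sequence of $G$. On simulated reads $\cD$ accepts with probability $n^{-\omega(1)}$, by Lemma~\ref{lemdeg}. So on true reads it accepts with probability at most $n^{-a}+n^{-\omega(1)}$, and $a$ can be taken arbitrarily large.
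\end{proof}

\section{The reduction}

We now prove Theorem~\ref{thmsim}. We first turn a test that violates \eqref{eqadv} into a test for a single read, which seldom accepts under the planted law but accepts far more seldom under the null. We then amplify this test.

\subsection{From many reads to one}

\begin{proposition}\label{propone}
Fix an integer $a\ge1$, constants $0<\gamma<1$ and $B>0$, and an integer $d\ge(4a+B)/\gamma$. Put $N=\lfloor n^{1-\gamma}\rfloor$, and suppose that $k\le N$ for large $n$. For every polynomial time test $\cD$ there is a test $\cT$, running in time polynomial in $n$, such that for all large $n$:
\begin{itemize}
\item under $Q_{N,k}$, the test $\cT$ accepts with probability at most $n^{-B}$;
\item if \eqref{eqadv} fails at $n$, then under $P_{N,k}$ the test $\cT$ accepts with probability at least $n^{-5a}$.
\end{itemize}
\end{proposition}

\begin{proof}
For graphs $G$ on $[n]$ and $H$ on $[k]$, let $f(G,H)$ be the acceptance probability of the following procedure. Relabel $G$ uniformly at random and choose $i$ uniformly from $[m]$, where $m=n^a$. Run $\cD$ on the relabeled graph and the list consisting of $i-1$ true reads, then $H$, then $m-i$ simulated reads of order $d$. Note that $f$ is invariant under relabeling $G$.

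Let $\bar f(G_1,H)$ be the average of $f(G,H)$ over all graphs $G$ on $[n]$ that extend a graph $G_1$ on $[N]$. This average keeps exactly the Fourier terms with $V(S)\subset[N]$. Put
\[
\Delta=\bar f-\bar f^{\le d},\qquad\theta=n^{-2a}/2.
\]
So $\Delta(G_1,H)$ is the average of $f^{>d}(G,H)$ over the same extensions.

\smallskip
\noindent\emph{The test.} The value $\bar f(G_1,H)$ is the acceptance probability of a polynomial time procedure. For the given $H$, each of the polynomially many coefficients of $\bar f^{\le d}(\cdot,H)$ is the mean of a variable in $[-1,1]$ that can be sampled in polynomial time. By Hoeffding's inequality we can therefore estimate $\Delta(G_1,H)$ to within $\theta/8$ in polynomial time, with failure probability at most $e^{-n}$. The test $\cT$ accepts if the estimate has absolute value at least $3\theta/8$. Unless the estimate fails, $\cT$ accepts when $|\Delta|\ge\theta/2$ and rejects when $|\Delta|<\theta/4$.

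\smallskip
\noindent\emph{The null law.} Lemma~\ref{lemrestrict} with $I=\emptyset$, applied for each $H$, gives $\IE_{Q_{N,k}}\Delta^2\le n^{-\gamma(d+1)}$. So for large $n$ the acceptance probability is at most $64n^{4a-\gamma(d+1)}+e^{-n}\le n^{-B}$.

\smallskip
\noindent\emph{The planted law.} Suppose that \eqref{eqadv} fails. As before write $P=P_{n,k}$ and $Q=Q_{n,k}$. The difference $\IE_Pf-\IE_Q[fq]$ is an average over $i$ that telescopes to $1/m$ times the difference in \eqref{eqadv}. So its absolute value is at least $n^{-2a}$. By Lemma~\ref{lemq}, for large $n$,
\[
\theta\le\big|\IE_Q[f(L-L^{\le d})]\big|=\big|\IE_Q[f^{>d}L]\big|=\big|\IE_Pf^{>d}\big|.
\]
The function $f^{>d}$ is also invariant under relabeling $G$. Hence $\IE_Gf^{>d}(G,G[\phi])$ does not depend on $\phi$. Taking $\phi$ with image in $[N]$ shows that
\begin{equation}\label{eqmean}
\big|\IE_{P_{N,k}}\Delta\big|=\big|\IE_Pf^{>d}\big|\ge\theta.
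\end{equation}

We also need a second moment. Let $p=\bar f^{\le d}$, and let $L_N$ be the density of $P_{N,k}$ with respect to $Q_{N,k}$. For each $H$ we have $\|p(\cdot,H)\|_2\le1$, and $p(\cdot,H)^2$ involves only sets $S$ with $v(S)\le2d$. By \eqref{eqhyp}, and by \eqref{eqlevel} with $N$ in place of $n$,
\[
\IE_{P_{N,k}}p^2=\IE_{Q_{N,k}}\big[p^2L_N^{\le2d}\big]\le\big(\IE_{Q_{N,k}}p^4\big)^{1/2}\,\big\|L_N^{\le2d}\big\|_2=O_d(1).
\]
As $0\le\bar f\le1$, it follows that $\IE_{P_{N,k}}\Delta^2\le C_d$ for a constant $C_d$. By \eqref{eqmean} and the Cauchy--Schwarz inequality, $|\Delta|\ge\theta/2$ with probability at least $\theta^2/(4C_d)$. For large $n$ this exceeds $n^{-5a}+e^{-n}$.
\end{proof}

The order of the choices matters here: the exponent $5a$ does not depend on $B$, and $d$ does not depend on $\cD$. In both amplification arguments we shall finish with the following observation.

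\begin{lemma}\label{lemrepeat}
Fix $A>0$, $0<c<1$ and $\delta>0$, and consider a sequence of null and planted distributions. Suppose that for each large $n$ we have a randomized trial, carried out by one algorithm in time polynomial in $n$, on the instances with index $\lfloor n^c\rfloor$. Let $Z$ be its acceptance probability, as a function of the instance. Suppose that $\IE Z\le n^{-A-2}$ under the null law for all large $n$, and that $\IP(Z\ge n^{-A}/4)\ge\delta$ under the planted law for infinitely many $n$. Then the sequence is not hard.
\end{lemma}

\begin{proof}
Given an instance with index $N'$, run the trial $\lceil4n^A\rceil$ times for each $n$ with $\lfloor n^c\rfloor=N'$, and accept if any run accepts. This takes polynomial time. Under the null law the acceptance probability is at most $\sum_{n\ge N'}5n^{-2}\to0$. Under the planted law it is at least $\delta(1-e^{-1})$ for infinitely many $N'$.
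\end{proof}

\subsection{Planted cliques}

Let $X$ be a graph on a subset of $[N]$, and let $V_1,\dots,V_k$ be disjoint sets of its vertices. The \emph{masked pair} $(G,H)$ is produced as follows. Choose a uniformly random graph $H$ on $[k]$. Put
\[
G_{uv}=X_{uv}H_{ij}\qquad\text{for }u\in V_i,\ v\in V_j,\ i\ne j,
\]
and give all other pairs in $[N]$ fresh uniform signs. Finally, relabel $G$ uniformly at random.

\begin{lemma}\label{lemmask}
If $X$ is uniformly random, then the masked pair has law $Q_{N,k}$. If $X$ is a uniformly random graph with a clique added on a set that meets each $V_i$ in exactly one vertex, then the masked pair has law $P_{N,k}$.
\end{lemma}

\begin{proof}
In the first case $G$ is uniformly random for every $H$. In the second, let $c_i$ be the clique vertex in $V_i$. Before the relabeling we have $G_{c_ic_j}=H_{ij}$, and all other entries of $G$ are independent uniform signs, independent of $H$. So $G$ is uniformly random and $H=G[c]$. The relabeling turns $c$ into a uniformly random injection independent of $G$.
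\end{proof}

\begin{proof}[Proof of Theorem~\ref{thmsim} under $(A)$]
Put $\gamma=1/2$, $A=5a+5C$ and $B=A+2$, and take $d$ as in Proposition~\ref{propone}. Suppose that some polynomial time test violates \eqref{eqadv} for infinitely many $n$, and let $\cT$ be the test given by the proposition. We contradict Conjecture~\ref{conjPC} with $\beta=1/3$.

Let $N=\lfloor\sqrt n\rfloor$, $K=\lfloor N^{1/3}\rfloor$ and $b=\lfloor N/K\rfloor$. Given a graph $X$ on $[N]$, one trial chooses uniformly random disjoint sets $V_1,\dots,V_k$ of size $b$, and runs $\cT$ on the masked pair. Let $Z(X)$ be its acceptance probability. Under the null law $\IE Z\le n^{-A-2}$, by Lemma~\ref{lemmask}.

Now let $n$ be large and such that \eqref{eqadv} fails. Take the planted law and condition on the vertex set of the clique. Then $Z$ is a function of the remaining entries of $X$, which are independent uniform signs. The probability that each $V_i$ meets the clique in exactly one vertex is
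\[
\frac{(K)_k\,b^k}{(N)_k}\cdot\frac{(N-kb)_{K-k}}{(N-k)_{K-k}}\ge2^{-k}\Big(1-\frac{2k}K\Big)^K\ge e^{-5k}\ge n^{-5C}.
\]
By Lemma~\ref{lemmask} and Proposition~\ref{propone}, it follows that $\IE Z\ge n^{-A}$.

Write $Z=\IE_{\mathbf V}z_{\mathbf V}$, where $z_{\mathbf V}(X)\in[0,1]$ is the acceptance probability given $\mathbf V=(V_1,\dots,V_k)$. The coefficient $\wh z_{\mathbf V}(S)$ vanishes unless $V(S)\subset\bigcup_iV_i$. This event has probability at most $(kb/N)^{v(S)}\le n^{-v(S)/7}$. By the Cauchy--Schwarz inequality,
\[
\|Z^{>D}\|_2^2\le\sum_{v(S)>D}n^{-v(S)/7}\,\IE_{\mathbf V}\,\wh z_{\mathbf V}(S)^2\le n^{-D/7}.
\]
Fix an integer $D>14A$. Lemma~\ref{lemanti} gives $\IP(Z\ge n^{-A}/4)\ge\frac129^{-D^2}-o(1)$, and Lemma~\ref{lemrepeat} gives the contradiction.
\end{proof}

\subsection{Reads of polynomial size}

For larger $k$, a random choice of the $V_i$ is too unlikely to meet the clique correctly. We start from a planted subgraph instead.

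\begin{proposition}\label{proplarge}
Let $0<\alpha<\beta<1$. If the pair $Q_{N,\lfloor N^\beta\rfloor}$, $P_{N,\lfloor N^\beta\rfloor}$ is hard and $k\le n^\alpha$, then the conclusion of Theorem~\ref{thmsim} holds.
\end{proposition}

\begin{proof}
Choose $\gamma>0$ with $(1-2\gamma)\beta>\alpha+\gamma$, and put
\[
N=\lfloor n^{1-\gamma}\rfloor,\qquad N_0=\lfloor n^{1-2\gamma}\rfloor,\qquad K=\lfloor N_0^\beta\rfloor.
\]
For large $n$ we have $k/K\le n^{-\gamma}$ and $N_0/N\le2n^{-\gamma}$. Put $A=5a$ and $B=A+2$, and take $d$ as in Proposition~\ref{propone}. Suppose that some polynomial time test violates \eqref{eqadv} for infinitely many $n$. Let $\cT$ be the resulting test, and let $z(G_1,H)$ be its acceptance probability after a uniformly random relabeling of $G_1$.

Given graphs $G_0$ on $[N_0]$ and $H_0$ on $[K]$, one trial extends $G_0$ by fresh uniform signs to a graph $G_1$ on $[N]$. It then chooses a uniformly random injection $\psi:[k]\to[K]$, relabels $G_1$ at random, and runs $\cT$ on this graph and $H_0[\psi]$. The construction sends $Q_{N_0,K}$ to $Q_{N,k}$, and $P_{N_0,K}$ to $P_{N,k}$. So the acceptance probability $Z$ of the trial has $\IE Z\le n^{-A-2}$ under the null law.

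Let $n$ be large and such that \eqref{eqadv} fails, and take the planted law. Then $\IE Z\ge n^{-A}$. By symmetry we may assume that $H_0$ is the subgraph of $G_0$ induced on $[K]$, so that $Z$ is a function of the uniformly random graph $G_0$. Put $h_\psi(G_1)=z(G_1,G_1[\psi])$, and let $I_\psi$ be the image of $\psi$. Then $h_\psi$ is invariant under the permutations of $[N]$ that fix every point of $I_\psi$, and
\[
\wh Z(S)=\IE_\psi\,\wh h_\psi(S)\qquad\text{whenever }V(S)\subset[N_0].
\]

Fix an integer $D$. For $v(S)>2D$, write $\wh Z(S)=x_S+y_S$, where $x_S$ is the contribution of those $\psi$ with $|V(S)\setminus I_\psi|\ge D$. Jensen's inequality and Lemma~\ref{lemrestrict} give $\sum_Sx_S^2\le(N_0/N)^D$. For the remaining $\psi$, at least $D$ of the first $2D$ vertices of $V(S)$ lie in $I_\psi$. This has probability at most $(4k/K)^D$, so the Cauchy--Schwarz inequality gives
\[
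\sum_Sy_S^2\le(4k/K)^D\,\IE_\psi\sum_S\wh h_\psi(S)^2\le(4k/K)^D.
\]
Hence $\|Z^{>2D}\|_2^2\le4(4n^{-\gamma})^D$. Taking $D>2A/\gamma$, Lemma~\ref{lemanti} shows that $\IP(Z\ge n^{-A}/4)$ is bounded away from zero. By Lemma~\ref{lemrepeat}, this contradicts the assumed hardness.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thmsim} under $(B)$ or $(C)$]
Under $(C)$, apply Proposition~\ref{proplarge} with $\alpha=1-\eps$ and $\beta=1-\eps/2$. Under $(B)$, take $\alpha=1/2-\eps$ and $\beta=1/2-\eps/2$, and mask an instance of partite planted clique using its $K$ parts. By Lemma~\ref{lemmask}, this sends the null and planted laws to $Q_{N,K}$ and $P_{N,K}$. So that pair is hard, and the proposition applies again.
\end{proof}

\begin{remark}
An algorithm can add noise to its own input. So Theorem~\ref{thmhard} also holds if the reads suffer independent errors of a known, efficiently simulable kind, such as the edge deletions and flips of \cite{MS24}.
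\end{remark}

\section{Conclusion and additional open problems}\label{secopen}

Assembly from random subgraphs has an identifiable but hard regime, which begins at the identifiability threshold $k=(2+o(1))\log_2n$. Some questions about this model remain.

\begin{problem}
Does the threshold $m_*$ of Theorem~\ref{thmid}$(iii)$ persist for all $k\ge(2+\eps)\log_2n$ with $k=o(n)$?
\end{problem}
Our union bound over placements loses too much when $k=O(\log^2n)$.

\begin{problem}
Does Conjecture~\ref{conjPC} alone imply hardness for reads of polynomial size? For which $k=n^{1-o(1)}$ does assembly become possible in polynomial time?
\end{problem}

The most interesting question is whether the method extends to the original examples of \cite{MR}.

\begin{problem}
Is there a reduction from a standard assumption to the random $n\times n$ jigsaw puzzle with a linear number of jig types, or to the assembly of an Erd\H{o}s--R\'enyi graph from its $1$-neighborhoods just above the identifiability threshold?
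\end{problem}
Our argument uses the fact that a true read is hard to recognize even when $G$ is known. A true jigsaw piece is easy to recognize when the solved puzzle is known, so a different idea is needed there.

\end{document}
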